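\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Cosmetic surgery on satellite knots in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a satellite of a null-homologous knot in any closed oriented $3$-manifold has no purely cosmetic pair of slopes other than possibly $\{\pm1\}$, unless it is a $(2,\pm1)$-cable and the pair comes from its companion. We also exclude $\{\pm1\}$ when the companion is hyperbolic and the ambient manifold is not an integer homology sphere.
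\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a closed, connected, oriented $3$-manifold $Y$. Two distinct slopes $r,r'$ form a \textit{purely cosmetic pair} if there is an orientation-preserving homeomorphism $Y_r(K)\to Y_{r'}(K)$. Gordon predicted that such pairs occur only for trivial reasons.

\begin{Conj}[\cite{Gor90}]\label{conj}
A knot whose exterior is irreducible and is not a solid torus has no purely cosmetic pair.
\end{Conj}

The usual formulation exempts slopes related by an orientation-preserving homeomorphism of the exterior. Such slopes are equal, by Claim~\ref{cl:sign} below.

For $Y=S^3$, work of Ni--Wu \cite{NW15}, Hanselman \cite{Han23} and Daemi--Lidman--Miller Eismeier \cite{DLME24} left only the pair $\{\pm2\}$ on knots of genus two. Tao treated cables and composite knots \cite{Tao19,Tao22}, and Ren \cite{Ren24} showed that a satellite counterexample would produce a hyperbolic one. A recent preprint of OpenAI completes this case.

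\begin{Thm}[\cite{OAI26}]\label{thm:S3}
No nontrivial knot in $S^3$ has a purely cosmetic pair.
\end{Thm}

In other manifolds the conjecture is open. There are obstructions from Casson-type invariants \cite{BL90,IJT26}, from Heegaard Floer homology \cite{Wu11} and from hyperbolic geometry \cite{FPS24}. See also \cite{Lee26} for the case where one slope is the meridian.

We extend the study of satellites in \cite{Ren24} to every $Y$. Let $C\subset Y$ be a knot whose exterior is irreducible and is not a solid torus, and let $V$ be a tubular neighborhood of $C$. Let $P\subset V$ be a knot that is not a core and does not lie in a ball. The resulting knot $K=P(C)$ in $Y$ is a \textit{satellite} of $C$. When $C$ is null-homologous, so is $K$, and we use Seifert framings for both.

\begin{Thm}\label{thm:main}
Let $K=P(C)$ be a satellite of a null-homologous knot in a closed oriented $3$-manifold. If $r,r'$ is a purely cosmetic pair for $K$, then one of the following holds.
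\begin{enumerate}[(a)]
\item $P$ is the $(2,\pm1)$-cable pattern, and $r/4,r'/4$ is a purely cosmetic pair for $C$.
\item $\{r,r'\}=\{\pm1\}$, the JSJ piece of the exterior adjacent to $K$ is hyperbolic, and neither of its $\pm1$-fillings is hyperbolic.
\end{enumerate}
\end{Thm}

For example, Conjecture~\ref{conj} holds for all twisted Whitehead doubles of such a knot $C$, and for all of its cables other than the $(2,\pm1)$-cables. Our second theorem allows companions in any homology class.

\begin{Thm}\label{thm:embed}
Let $K=P(C)$ be a satellite, and suppose that the exterior $E$ of $C$ contains no essential annulus. If $r,r'$ is a purely cosmetic pair for $K$, then either $\partial V$ compresses in both $V_r(P)$ and $V_{r'}(P)$, or $E$ embeds in both.
\end{Thm}

Together the two theorems settle the conjecture, for all slopes, in the following cases.

\begin{Cor}\label{cor}
Let $C\subset Y$ be a hyperbolic knot, or more generally a knot as in Theorem~\ref{thm:embed}. Conjecture~\ref{conj} holds for a satellite $P(C)$ if either
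\begin{enumerate}[(i)]
\item $C$ is null-homologous, $H_1(Y;\Z)\ne0$, and $P$ is not the $(2,\pm1)$-cable pattern; or
\item $H_1(Y;\Z)$ is not generated by two elements, and $P$ is not a closed braid.
\end{enumerate}
\end{Cor}

We do not know how to exclude (b) in general. Excluding (a) would settle cases of the conjecture for arbitrary $C$: a purely cosmetic pair $\{\infty,1/4\}$ on $C$ gives the pair $\{\infty,1\}$ on its $(2,1)$-cable.

Theorem~\ref{thm:S3} is used only to turn a reduction to $S^3$ into a contradiction. Without it, our proofs and \cite{Ren24} show that a counterexample to any of our results yields a hyperbolic counterexample in $S^3$. They also show, by \cite{DLME24}, that Theorem~\ref{thm:main} holds with $\{r,r'\}=\{\pm2\}$ as a third alternative.

From \cite{Ren24} we take the ideas of following a JSJ piece under the cosmetic homeomorphism and of re-embedding it in $S^3$, as well as the use of the Gordon--Wu classification. That proof depends throughout on the slopes being $\pm2$ and the genus being two, and neither restriction is available in a general manifold. The main new step is Claim~\ref{cl:swap}, which treats a homeomorphism exchanging the two sides of the companion torus.

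\section{The proofs}

Homeomorphisms of $3$-manifolds preserve orientation unless we say otherwise, and $N(s)$ is the Dehn filling of $N$ along $s$. We write $Q$ for the twisted $I$-bundle over the Klein bottle.

Let $K=P(C)$ and $r\ne r'$ be as in either theorem. Let $E$ be the exterior of $C$, let $X$ be the exterior of $P$ in $V$, and set
\[
T=\partial V,\qquad A=V_r(P),\qquad B=V_{r'}(P),\qquad Z=A\cup_TE,\qquad Z'=B\cup_TE.
\]
Fix a homeomorphism $\Phi\colon Z\to Z'$. We have $E\not\cong Q$, because $Q$ contains an essential annulus and its rational longitude has order two.

Let $m,\ell$ be a meridian and a longitude of $V$, let $\mu,\lambda$ be the corresponding curves for $P$, and let $w\ge0$ be the winding number. Then $H_1(X)$ is free on $\mu,\ell$, with $m=w\mu$ and $\lambda=w\ell$. If $C$ is null-homologous, then $H_1(Y_{p/q}(K))=H_1(Y)\oplus\Z/p$, so we can write
\[
r=p/q,\qquad r'=p/q',\qquad p>0,
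\]
where $q\ne q'$ are integers of any sign. In that case
\begin{equation}\label{eq:hom}
|\operatorname{Tors}H_1(A)|=\gcd(p,w),\qquad |H_1(A(s))|=|s\cdot(pm+qw^2\ell)|,
\end{equation}
and similarly for $B$. Here the dot is the intersection form of $T$, and an infinite group has order $0$.

We use the following theorem of Gabai and Scharlemann \cite{Gab89,Sch90}. A nontrivial surgery on $P$ is irreducible with incompressible boundary, with two exceptions. It may be a solid torus, and then $P$ and the dual knot are closed braids. Or $P$ is a cable and the slope is the cabling slope, and then the result is the connected sum of a lens space and an irreducible surgery on the knot being cabled.

We also need two invariants of manifolds with empty or toroidal boundary. Let $\sigma(N)$ be the sum of $\max(0,-\chi)$ over the base orbifolds of the Seifert JSJ pieces of the prime summands of $N$. Let $\|N\|$ be the simplicial volume, and put
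\[
c(N)=(\|N\|,\sigma(N)),
\]
ordered lexicographically. Both entries are additive under connected sum and under gluing along incompressible tori. Simplicial volume is subadditive under gluing along arbitrary tori, and it strictly drops when a hyperbolic manifold is filled \cite[\S6.5]{Thu79}, \cite{Som81}.

The second invariant is a total Euler number. We use it only when each Seifert piece either has a base with $\chi<0$, and hence a unique fibration, or is $Q$, which we fiber over $D^2(2,2)$. A Seifert piece with a real non-fiber slope on each boundary torus has a real Euler number. For rational slopes it is the Euler number of the filling. As a function of one slope $h+yf$, where $h$ is a section and $f$ is the fiber, it is a constant minus $y$. On a JSJ torus we choose the fiber of the neighboring piece if that piece is Seifert, and the direction orthogonal to $f$ in its cusp if it is hyperbolic. Let $e$ be the sum of these Euler numbers over the Seifert pieces. It is a homeomorphism invariant of the manifold together with the slopes chosen on its boundary.

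The first three claims apply to both theorems. For hyperbolic $W$ the first is in \cite[\S2]{Ren26}; compare \cite{McC06} for Dehn twists on the boundary.

\begin{Claim}\label{cl:sign}
Let $W\not\cong T^2\times I$ be compact, connected and irreducible, with boundary consisting of $n\ge1$ incompressible tori. If a homeomorphism $g$ of $W$ permutes these tori cyclically, then $g^n$ acts by $\pm1$ on the homology of each.
\end{Claim}

\begin{proof}
Suppose that the JSJ pieces meeting $\partial W$ are Seifert. For a non-fiber slope $s$ on one boundary torus we have
\[
e(W;s,gs,\dots,g^{n-1}s)=e(W;gs,\dots,g^ns).
\]
Thus $g^ns=s$ for every such $s$, as required.

Suppose that they are hyperbolic. Then $g^n$ has finite order on the homology of each torus. If it is not $\pm1$, it has no real eigenvector, so the quadratic form $x\mapsto x\cdot g^nx$ is definite on each torus. The sign is the same for all the tori, because $g$ preserves this form. Hence the form is definite on $H_1(\partial W;\R)$. But it vanishes on the kernel of $H_1(\partial W;\R)\to H_1(W;\R)$, which is nonzero, isotropic and $g$-invariant.
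\end{proof}

\begin{Claim}\label{cl:cancel}
Let $\Psi\colon R\cup_FN\to R'\cup_FN$ be a homeomorphism of closed irreducible manifolds that respects the JSJ decompositions, where $F$ is a separating JSJ torus of both. Then either
\begin{enumerate}[(i)]
\item some homeomorphism $R\to R'$ acts by $\pm1$ on $H_1(F)$; or
\item $\Psi(N)\subset R'$ and $\Psi^{-1}(N)\subset R$.
\end{enumerate}
\end{Claim}

\begin{proof}
Call a submanifold bounded by a single JSJ torus a \textit{branch}, and let $|\cdot|$ count its JSJ pieces. Any two branches are nested, or have disjoint interiors, or have disjoint complements. Note that $|R|=|R'|$, and that the two inclusions in (ii) are equivalent.

Assume that (ii) fails. Then either $\Psi(R)=R'$, or $\Psi(R)$ is properly contained in $N$. In the latter case $|R|<|N|$, so any two distinct branches of size $|R|$ are disjoint.

Put $R_0=R$ and $R_1=\Psi(R)$, and define $R_{j+1}=\Psi(R_j)$ for as long as $R_j\subset N$. Each $R_j$ with $j\ge1$ equals $R'$ or lies in $N$. Those in $N$ are distinct, since $\Psi$ is injective and $R_0\not\subset N$. Therefore $R_n=R'$ for some $n\ge1$.

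Remove $R_1,\dots,R_{n-1}$ from $N$ to obtain $W$. This is a nonempty connected union of JSJ pieces, so it is not $T^2\times I$. The map $\Psi$ preserves $W$ and permutes its $n$ boundary tori cyclically. By Claim~\ref{cl:sign}, the map $\Psi^n\colon R\to R'$ satisfies (i).
\end{proof}

\begin{Claim}\label{cl:both}
$T$ compresses in $A$ if and only if it compresses in $B$.
\end{Claim}

\begin{proof}
If $T$ compresses only in $A$, then $c(Z)=c(E(s))$ for some slope $s$, while $c(Z')\ge c(E)$. So it suffices to show that $c(E(s))<c(E)$.

View $E(s)$ as the JSJ pieces of $E$ and one solid torus, glued along tori. Absorb solid tori into their neighbors one at a time. If the neighbor is ever hyperbolic, then $\|E(s)\|<\|E\|$. A Seifert neighbor has two possible outcomes. It may become a Seifert manifold with empty or incompressible boundary whose base has larger Euler characteristic. Otherwise it becomes a connected sum of solid tori, lens spaces and copies of $S^1\times S^2$; we then split along the spheres and continue with the new solid tori.

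Each step uses up a gluing torus. If no hyperbolic piece is met, we end with incompressible gluing tori only. The sum of $\max(0,-\chi)$ over the Seifert blocks never increases, and it drops at the first step because $E\not\cong Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now $C$ is null-homologous. We start with the compressible case.

\begin{Claim}\label{cl:cable}
If $T$ compresses in $A$ and $B$, then $|q-q'|=1$ and (a) holds.
\end{Claim}

\begin{proof}
If $\gcd(p,w)>1$, then $A$ and $B$ both have lens space summands by \eqref{eq:hom}, so $r$ and $r'$ both equal the cabling slope. Hence $\gcd(p,w)=1$, and $A$ and $B$ are solid tori. The knot $P$ and the two dual knots are closed braids. Each has $w\ge2$ strands, since $H_1(X,T)=\Z/w$.

The punctured meridian disks of $A$ and $B$ give classes in $H_2(X,\partial X)$ of Thurston norm at most $w-1$. Their boundaries on $T$ are $pm+qw^2\ell$ and $pm+q'w^2\ell$. As $w\ne0$, a class is determined by its boundary on either torus. The difference of the two classes is therefore $(q-q')wy$, where $y$ has boundary $\lambda$ and $w\ell$, up to signs.

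Take a norm-minimizing surface for $y$ whose boundary is coherently oriented on each torus. Every component with boundary meets both tori, so one component contains all $w+1$ boundary circles. Thus $y$ has norm at least $w-1$, and the triangle inequality gives
\[
|q-q'|\,w(w-1)\le2(w-1).
\]
So $w=2$ and $|q-q'|=1$. Now $P$ is a $(2,j)$-cable, and $|p-2jq|=|p-2jq'|=1$ forces $j=\pm1$. Finally, $Z=Y_{r/4}(C)$ and $Z'=Y_{r'/4}(C)$.
\end{proof}

Next we consider homeomorphisms that exchange the sides of a torus. Such a map acts on the homology of the torus by a matrix $\alpha$ of determinant $-1$. If $t$ is its trace, then $\alpha^2=t\alpha+1$. So either $t=0$ and $\alpha^2=1$, or $t\ne0$ and $t^2+4$ is not a square. In the second case every positive power of $\alpha$ has the same two eigenlines, and their slopes generate $\Q(\sqrt{t^2+4})$.

\begin{Claim}\label{cl:swap}
If $\Phi(A)=E$ and $\Phi(E)=B$, then the action $\alpha$ of $\Phi$ on $H_1(T)$ satisfies $\alpha^2=1$.
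\end{Claim}

\begin{proof}
Suppose that $t\ne0$. Then $w\ne0$, since otherwise $m$ is the rational longitude of both $A$ and $B$, and hence an eigenvector of $\alpha^2$. Also $q,q'\ne0$, since $E$ is not a solid torus. From $E\cong A$ we see that $H_1(Y)$ is finite of order $d=\gcd(p,w)$. Put
\[
k=qw^2/d,\qquad k'=q'w^2/d,\qquad a=(p/d)m+k\ell,\qquad b=(p/d)m+k'\ell.
\]
Comparing \eqref{eq:hom} with $|H_1(E(s))|=d|s\cdot\ell|$ gives $\alpha a=\pm\ell$ and $\alpha\ell=\pm b$. Replace $\alpha$ by $-\alpha$ if necessary so that $\alpha a=\ell$. Then $\alpha\ell=\alpha^2a=a+t\ell$, and so
\begin{equation}\label{eq:alpha}
\alpha a=\ell,\qquad\alpha\ell=b,\qquad t=k'-k.
\end{equation}

\textit{Step 1: $d=1$.} Let $\pi$ be a prime dividing $d$, and let $\mathbb K$ be the field of $\pi$-th roots of unity. Consider the characters $\chi$ of $H_1(A)$ of order $\pi$ that are trivial on $T$. For each, the kernel of
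\[
H_1(T;\mathbb K)\to H_1(A;\mathbb K_\chi)
\]
is a line. Indeed, the kernels for $\chi$ and $\bar\chi$ are orthogonal complements by duality, and they are complex conjugate. These lines are a version of the slopes of \cite{DFL22}.

The restrictions of these characters to $X$ are exactly those with $\chi(\ell)=1$ and $\chi(\mu)$ of order $\pi$. The filling solid torus and its boundary are then acyclic, so $H_1(A;\mathbb K_\chi)=H_1(X;\mathbb K_\chi)$. The same holds for $B$. Thus $A$ and $B$ determine the same nonempty finite set of lines, and $\alpha^2$ permutes this set.

It follows that a power of $\alpha$ has an eigenline over $\mathbb K$, so $\sqrt{t^2+4}\in\mathbb K$. This is impossible for $\pi=2$. For odd $\pi$, the only quadratic subfield of $\mathbb K$ is one of $\Q(\sqrt{\pm\pi})$, so $\pi$ divides $t^2+4$. But $\pi$ divides $t=(q'-q)w^2/d$, a contradiction.

Hence $Y$ is an integer homology sphere. By \eqref{eq:alpha},
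\begin{equation}\label{eq:div}
\alpha m=-km+\frac{1-kk'}{p}\,\ell,\qquad\text{so}\qquad p\mid kk'-1.
\end{equation}
The eigenvector for an eigenvalue $\theta$ is $u=xm+\ell$ with $x=p/z$. Here $z=k+\theta$ is a root of $(z-k)(z-k')=1$.

\textit{Step 2: a rank inequality.} Let $N$ have torus boundary and $b_1(N)=1$. Hanselman, Rasmussen and Watson \cite{HRW24} associate to $N$ an oriented immersed multicurve in the punctured torus $\partial N$. We count each component with the dimension of its local system. For a slope $s$ other than the rational longitude, $\dim\widehat{HF}(N(s);\mathbb F_2)$ is the minimal intersection number of this multicurve with a line of slope $s$.

Pull the multicurve tight, as in the peg-board diagrams of \cite{HRW24}. It becomes a union of closed geodesics and of straight segments with both ends at the puncture, representing nonzero classes $v_i\in H_1(\partial N;\Z)$. A tight curve meets a line minimally, so the dimension above is the value of the seminorm
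\[
n_N(s)=\sum_i|s\cdot v_i|.
\]
If $H_1(N)=\Z$, then $\sum v_i$ is the longitude. We write $n=n_E$, and from now on the $v_i$ belong to $E$, with $\sum v_i=\ell$.

Let $s$ be a slope on $T$ other than $m,a,b$, and let $N$ be $X$ filled along $s$. The fillings of $N$ along $\mu$, $r$ and $r'$ are a lens space of order $|s\cdot m|$, the manifold $A(s)\cong E(\alpha s)$, and the manifold $B(s)\cong E(\alpha^{-1}s)$. Apply the triangle inequality for $n_N$ to
\[
q'(p\mu+q\lambda)-q(p\mu+q'\lambda)=(q'-q)p\mu.
\]
We obtain
\[
\bigl|\,|q'|\,n(\alpha s)-|q|\,n(\alpha^{-1}s)\bigr|\le p\,|q'-q|\,|s\cdot m|=|s\cdot(q'a-qb)|.
\]
By homogeneity and continuity this holds for all $s\in H_1(T;\R)$. Take $s$ to be the eigenvector $u=xm+\ell$. Since $\alpha$ reverses the intersection form, $u\cdot a=-\theta\,u\cdot\ell$ and $u\cdot b=-\theta^{-1}u\cdot\ell$. Therefore
\begin{equation}\label{eq:rank}
\bigl|\,|k'|\theta^2-|k|\,\bigr|\;n(xm+\ell)\le|k'\theta^2-k|\;|x|.
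\end{equation}
The first factor is nonzero, because $\theta^2$ is irrational.

\textit{Step 3: $E(a)$ and $E(b)$ are L-spaces.} Put $\xi(x)=n(xm+\ell)-|x|\ge0$. We must show that $\xi(p/k)=\xi(p/k')=0$.

Suppose that $k$ and $k'$ have the same sign. Then $\xi$ vanishes at both values of $x$, by \eqref{eq:rank}. The two roots $z$ enclose $k$ and $k'$, and they have the same sign, as their product is $kk'-1>0$. Since $\xi$ is convex on each half-line, it vanishes at $p/k$ and $p/k'$.

Otherwise we may assume that $k>0$ and $k'=-h<0$, exchanging $r$ and $r'$ if necessary. The eigenvalues are $\epsilon$ and $-1/\epsilon$, where $\epsilon(k+h+\epsilon)=1$ and $0<\epsilon<1/2$. They correspond to $x_1=p/(k+\epsilon)$ and $x_2=-p/(h+\epsilon)$. Note that $h\epsilon<1-k\epsilon<1$. By \eqref{eq:rank},
\[
\xi(x_1)\le\frac{2h\epsilon^2}{k-h\epsilon^2}\,x_1=\frac{2ph\epsilon^2}{(k+\epsilon)(k-h\epsilon^2)}.
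\]
This is less than $2x_1$, since $h\epsilon^2<1/2$. It is also less than $2$. Indeed, \eqref{eq:div} gives $p\le1+kh<k/\epsilon$, so $ph\epsilon^2<k$. The denominator is $k^2+\epsilon\bigl(k-h\epsilon(k+\epsilon)\bigr)$, which exceeds $k^2$ because $h\epsilon(k+\epsilon)<(1-k\epsilon)(k+\epsilon)\le k$. The same estimate, with $h$ and $k$ exchanged, applies to $x_2$. Thus
\begin{equation}\label{eq:small}
\xi(x_j)<2\min(1,|x_j|),\qquad j=1,2.
\end{equation}

Write $v_i=\beta_im+\gamma_i\ell$. The numbers $\gamma_ix-\beta_i$ sum to $x$, so $\xi(x)$ is twice the total absolute value of those whose sign is opposite to that of $x$. If some $\gamma_i\le0$, then \eqref{eq:small} fails at $x_1$ when $\beta_i\ge0$, and at $x_2$ when $\beta_i\le0$. So every $\gamma_i$ is positive. Since $\sum\gamma_i=1$, there is only one class $v_i$, namely $\ell$, and $\xi$ vanishes identically.

\textit{Step 4: the contradiction.} As in \cite{Wu11}, we now use the Casson invariant. Let $J$ be a knot in an integer homology sphere with two L-space fillings, and let $\sum c_i\tau^i$ be its symmetrized Alexander polynomial $\Delta_J$. By \cite[\S\S1--2]{RR17}, the exterior of $J$ is Floer simple, every sum $\sum_{i\ge j}c_i$ is $0$ or $1$, and the top degree of $\Delta_J$ is the genus of $J$. Hence
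\[
\Delta_J''(1)=2\sum_{j\ge1}(2j-1)\sum_{i\ge j}c_i\ge0,
\]
with equality only in genus zero.

This applies to $C$, which has positive genus. It also applies to the satellite $P(U)$ of the unknot in $S^3$, because $S^3_r(P(U))=A(\ell)\cong E(b)$. So
\[
\Delta_K''(1)=\Delta_{P(U)}''(1)+w^2\Delta_C''(1)>0.
\]
But a knot in an integer homology sphere with a purely cosmetic pair has $\Delta''(1)=0$ \cite[Proposition~5.1]{BL90}.
\end{proof}

Call $V$ \textit{innermost} if no essential torus in $X$ separates its two boundary components. Such a torus would bound a smaller solid torus containing $P$. Its core is a satellite of $C$, hence null-homologous, and $K$ is a satellite of that core. By Haken finiteness we can always pass to an innermost solid torus. We will prove:
\begin{equation}\tag{$*$}
\text{if $V$ is innermost and $T$ is incompressible in $A$ and $B$, then (b) holds.}
\end{equation}

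This implies the theorem. Indeed, suppose that (b) fails, and let $C'$ be the core of an innermost solid torus $V'\subset V$. By $(*)$ and Claims~\ref{cl:both} and~\ref{cl:cable}, $K$ is the $(2,\pm1)$-cable of $C'$, we have $|q-q'|=1$, and $p/4q,\,p/4q'$ is a purely cosmetic pair for $C'$, with $p$ odd. If $V'\ne V$, the same argument applies to the satellite $C'$. It says that this last pair is $\{\pm1\}$ or has denominators differing by one, and neither is true. So $V'=V$ and (a) holds.

Assume from now on the hypotheses of $(*)$. Every torus in $X$ separates, so the JSJ piece $X_0$ of $X$ adjacent to $P$ also contains $T_0=T$. Its remaining boundary tori $T_1,\dots,T_n$ bound exteriors $E_1,\dots,E_n\subset X$ of nontrivial knots in $S^3$, with meridians $m_i$ and longitudes $\ell_i$. Possibly $n=0$. Put $E_0=E$, $m_0=m$ and $\ell_0=\ell$.

By Fox re-embedding, $X_0(\infty)$ is the exterior of an unlink in $S^3$ with meridians $\ell_i$ and longitudes $m_i$; see \cite{Bud06}. So $H_1(X_0)$ is free on $\mu,\ell_0,\dots,\ell_n$, and there are integers $w_i$ with
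\begin{equation}\label{eq:link}
m_i=w_i\mu,\qquad\lambda=\sum_iw_i\ell_i.
\end{equation}

\begin{Claim}\label{cl:seifert}
The piece $X_0$ is not Seifert fibered.
\end{Claim}

\begin{proof}
Otherwise $X_0$ is a cable space or a product of a circle with a planar surface \cite{Bud06}. In the second case the fibers are meridians, and the surface is a pair of pants because $V$ is innermost. Since $T$ is incompressible, neither $r$ nor $r'$ is the fiber slope $f$, and the fibration extends over $X_0(r)$ and $X_0(r')$. From $\sigma(Z)=\sigma(Z')$ we get $|r\cdot f|=|r'\cdot f|$.

Suppose first that these fillings are not $T^2\times I$. We claim that they merge with the same neighbors in $Z$ and $Z'$, and only along $f$. This is clear unless $A\cong B\cong Q$. In that case, counting JSJ tori shows that $T$ is a JSJ torus of both $Z$ and $Z'$ or of neither. The second fiber slopes of $A$ and $B$ are their rational longitudes, which differ by \eqref{eq:hom}. So if $T$ is a JSJ torus of neither, the fiber of the adjacent piece of $E$ is $f$.

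Thus the only difference between $e(Z)$ and $e(Z')$ is the contribution of the filling slope. Distinct slopes contribute differently, so $e(Z)\ne e(Z')$, a contradiction.

Suppose now that both fillings are $T^2\times I$. Then $Z$ and $Z'$ are obtained by gluing $E_0$ to $E_1$, and the two gluings differ by a nontrivial twist along the meridian. Again $T$ is a JSJ torus of both or of neither. In the second case the piece of $E_1$ at $T_1$ would be Seifert with meridional fiber, which is impossible because $T_1$ is a JSJ torus of $X$.

Apply Claim~\ref{cl:cancel}, taking $N$ to be one of $E_0,E_1$ with the largest number of JSJ pieces. Alternative (ii) then forces $\Phi$ to exchange the sides of $T$. In either alternative, some homeomorphism $R\to R'$ acts on $H_1(T)$ by $\pm1$ or has no rational eigenvector. But there is also a homeomorphism $R\to R'$ acting by a nontrivial twist. By Claim~\ref{cl:sign} the two actions agree up to sign, a contradiction.
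\end{proof}

So $X_0$ is hyperbolic. Its filling $X_0(\infty)$ is boundary-reducible, and it is reducible if $n\ge1$. On a cusp of a hyperbolic manifold, a reducible filling and a boundary-reducible filling have the same slope \cite{Sch90}. Hence $X_0(r)$ and $X_0(r')$ are irreducible and have incompressible boundary; for $n=0$ the latter is our hypothesis. Each is therefore hyperbolic, annular or toroidal.

\begin{Claim}\label{cl:onehyp}
If one of $X_0(r)$ and $X_0(r')$ is hyperbolic, so is the other.
\end{Claim}

\begin{proof}
Suppose that $X_0(r)$ is hyperbolic. Comparing the hyperbolic pieces of $Z$ and $Z'$ shows that $X_0(r')$ has exactly one hyperbolic piece, and that this piece has $n+1$ cusps. Comparing $\sigma$ shows that any other piece is a copy of $Q$. So all $n+1$ boundary tori of $X_0(r')$ lie on the hyperbolic piece, and there is no cusp left for a JSJ torus.
\end{proof}

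\begin{Claim}\label{cl:nohyp}
Neither $X_0(r)$ nor $X_0(r')$ is hyperbolic.
\end{Claim}

\begin{proof}
Otherwise both are, and every $T_i$ is a JSJ torus of $Z$ and $Z'$. By \eqref{eq:link}, the $\ell_i$ form a basis of $H_1(X_0(r);\Q)$, in which
\begin{equation}\label{eq:filled}
\mu=-\frac1r\sum_iw_i\ell_i,\qquad m_i=w_i\mu.
\end{equation}
The same holds for $r'$.

Choose $j$ so that $E_j$ has as many JSJ pieces as possible, and apply Claim~\ref{cl:cancel} with $N=E_j$. Every branch properly contained in $R'$ lies in some $E_i$. So one of the following holds:
\begin{enumerate}[(1)]
\item some homeomorphism $R\to R'$ acts by $\pm1$ on $H_1(T_j)$;
\item $\Phi(E_j)=E_i$ for some $i\ne j$;
\item $\Phi(E_j)=R'$ and $\Phi(R)=E_j$.
\end{enumerate}

In cases (1) and (2) we get a homeomorphism $\psi\colon X_0(r)\to X_0(r')$. It permutes the tori $T_i$ by some permutation $\rho$. It extends over every $E_i$, with the possible exception of $E_j$ in case (1). Rational longitudes are preserved, so
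\[
\psi(\ell_i)=\epsilon_i\ell_{\rho(i)},\qquad\psi(m_i)=\epsilon_i\bigl(m_{\rho(i)}+\nu_i\ell_{\rho(i)}\bigr)
\]
for signs $\epsilon_i$ and integers $\nu_i$. The $\nu_i$ sum to zero over each cycle of $\rho$. This follows from Claim~\ref{cl:sign} applied to $E_i$, and it holds by assumption for $T_j$ in case (1).

Comparing coefficients of $\ell_{\rho(i)}$ in \eqref{eq:filled} gives
\[
-w_i^2/r=-w_{\rho(i)}^2/r'+\nu_i.
\]
Sum over $i$. Since $r\ne r'$, every $w_i$ vanishes, and then so does every $\nu_i$.

Now glue a figure-eight knot exterior to each $T_i$, with meridian $m_i$ and longitude $\ell_i$. This turns $X_0$ into the exterior of a nontrivial knot in $S^3$. The figure-eight knot is invertible, so $\psi$ extends to a homeomorphism between the $r$- and $r'$-surgeries on this knot. This contradicts Theorem~\ref{thm:S3}.

In case (3), let $\alpha$ be the action of $\Phi$ on $H_1(T_j)$, and put $\psi=\Phi^2\colon R\to R'$. If $\alpha^2=1$ we are in case (1). So $\psi$ preserves no slope on $T_j$, and $j\ne0$ by Claim~\ref{cl:swap}. We have $w_j\ne0$, since otherwise $\psi$ would preserve the rational longitude $m_j$.

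We show that $w_0=0$. If not, \eqref{eq:filled} shows that $H_1(T_i;\Q)$ injects into the homology of either filling of $X_0$ exactly when $w_i\ne0$. So $\psi$ permutes the tori with $w_i\ne0$. If there are at least three of them, their images intersect in $\Q\mu$, and $\psi$ preserves this line. If there are two, then $\psi$ preserves $E_0$, so it preserves $\Q m_0=\Q\mu$ by Claim~\ref{cl:sign}. In both cases $\psi$ preserves the slope $m_j$, because $H_1(T_j;\Q)$ injects. This is a contradiction.

Finally, $R\cong E_j$ embeds in $S^3$. The complement of $E_0\subset R$ in $S^3$ is a solid torus containing $X_0(r)$. As $w_0=0$, the curve $m$ is null-homologous in this solid torus, so it is its meridian. Hence $Y=E(m)=S^3$, again contradicting Theorem~\ref{thm:S3}.
\end{proof}

\begin{Claim}\label{cl:pm1}
$\{r,r'\}=\{\pm1\}$.
\end{Claim}

\begin{proof}
Both slopes are annular or toroidal, and $X_0$ has at least two cusps. By \cite{Gor98,GW99,GW00,GW08}, their distance $p|q-q'|$ is at most $5$. If it is $4$, then $X_0$ is one of the manifolds $M_1,M_2,M_{14}$ of \cite{GW08}. In particular $p\le5$.

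Suppose that one slope, say $r$, is not an integer. Gordon and Luecke \cite[Theorems~4.2 and~5.2]{GL06} show that a non-integral surgery on a knot in $S^3$ has the same JSJ tori as the exterior, with three exceptions. These are surgeries on cables, the half-integral toroidal surgeries on the hyperbolic Eudave-Mu\~noz knots, and the corresponding surgeries on satellites whose pattern is one of their hyperbolic knots $J_1(x,y),J_2(x,y)$. Apply this to the satellite of the figure-eight knot with pattern $P$. Since $X_0(r)$ is not hyperbolic, either it is Seifert fibered, or $P$ is some $J_i(x,y)$ and $r$ is its half-integral toroidal slope.

In the first case, fill $T_1,\dots,T_n$ along $\ell_i+Lm_i$ for large $L$. We get a hyperbolic knot in a solid torus with a non-integral Seifert fibered surgery. By \cite[Theorem~1.2]{MM97}, only cores and cables of $0$-bridge braids have such surgeries, a contradiction.

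In the second case, twisting the solid torus turns $J_1(x,y)$ and $J_2(x,y)$ into the Eudave-Mu\~noz knots $k(x,y,L,0)$ and $k(x,y,0,L)$, respectively \cite[\S\S3--4]{GL06}. The formula for their toroidal slopes \cite{EM02} gives
\[
\pm r=-x(2y-1)(xy-1)-\tfrac12+Lw^2\quad\text{for some }L\in\Z,
\]
where $w=|2xy-1|$ for $J_1$ and $w=|2xy-x-1|$ for $J_2$. The parameters satisfy $|x|\ge2$ and $y\ne0$. In addition, $xy\ne2$ for $J_1$, and $y\ne1$ for $J_2$.

At $L=0$ the right side is therefore at most $-13/2$. At $L=1$ it equals
\[
x(2y+1)(xy-1)+\tfrac12\qquad\text{or}\qquad x(2y-1)(xy-x-1)+\tfrac12,
\]
respectively, and is at least $13/2$. So $p\ge13$, a contradiction.

Hence $\{r,r'\}=\{\pm p\}$ with $p\le2$. Suppose that $p=2$. The manifolds $M_{14}$ and $M_1$ are excluded as in \cite[Claim~3]{Ren24}, using \cite[\S24]{GW08}: the first is not a link exterior in $S^3$, and for the second one of the two slopes is null-homologous.

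There remains $M_2$, the exterior of the two-bridge link $3/10$. This is the manifold $N(-1/2)$ of Martelli and Petronio \cite[\S1]{MP06}. In their coordinates, its only exceptional slopes at distance $4$ are $0$ and $-4$, and an orientation-reversing symmetry exchanges them. Each filling is the union of a Seifert manifold over $D^2(2,3)$ and one over an annulus with a cone point of order $2$.

So $A$ and $B$ each have exactly one singular fiber of order $3$. Its Seifert invariant modulo $1$ is $1/3$ in one of them and $2/3$ in the other. Then $Z$ and $Z'$ have different numbers of singular fibers with invariant $1/3$, a contradiction. Therefore $p=1$.
\end{proof}

Claims~\ref{cl:seifert}, \ref{cl:nohyp} and~\ref{cl:pm1} establish $(*)$, and hence the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
By Claim~\ref{cl:both} we may assume that $T$ is incompressible in $A$ and $B$. Write $A=A'\#L$ and $B=B'\#L'$, where $A',B'$ are irreducible and $L,L'$ are lens spaces or $S^3$. Uniqueness of prime decompositions gives $L\cong L'$ and $A'\cup E\cong B'\cup E$.

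Since $E$ has no essential annulus, its JSJ piece at $T$ is hyperbolic. So $T$ is a JSJ torus of both manifolds, and Claim~\ref{cl:cancel} applies with $N=E$. Alternative (i) gives a homeomorphism $A\to B$ acting by $\pm1$ on $H_1(T)$. It extends over the exterior of the figure-eight knot, so the satellite of that knot with pattern $P$ contradicts Theorem~\ref{thm:S3}. Thus (ii) holds, and $E$ embeds in $A'$ and in $B'$. Push these copies off the boundary and form the connected sums in a collar. This embeds $E$ in $A$ and in $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $r,r'$ is a purely cosmetic pair.

In case (i), Theorem~\ref{thm:main} gives $\{r,r'\}=\{\pm1\}$, and $T$ is incompressible in $A$ and $B$ by Claims~\ref{cl:both} and~\ref{cl:cable}. By Theorem~\ref{thm:embed}, $E$ embeds in the integer homology sphere $S^3_1(P(U))$. So $H_1(E)=\Z$. Since $H_1(E)=\Z\oplus H_1(Y)$, this contradicts $H_1(Y)\ne0$.

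In case (ii), the theorem of Gabai and Scharlemann shows that $T$ is incompressible after every nontrivial surgery on $P$, because a cable of a closed braid is a closed braid. By Theorem~\ref{thm:embed}, $E$ embeds in $S^3_r(P(U))$, whose first homology is cyclic. The complement of $E$ there has positive first Betti number. The Mayer--Vietoris sequence now shows that $H_1(E)$ has dimension at most two with coefficients in any field. Hence $H_1(E;\Z)$ is generated by two elements, and so is its quotient $H_1(Y;\Z)$, a contradiction.
\end{proof}

\end{document}
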